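\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Maximal entropy without finite Lyapunov exponents]{Dispersing billiards whose measure of maximal entropy has no finite Lyapunov exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct planar dispersing billiards, bounded by finitely many circular arcs meeting at nonzero angles, whose measure of maximal entropy is not adapted. Almost everywhere with respect to this measure, the Lyapunov exponents are $\pm\infty$ and the orbit approaches the singular set superexponentially fast. We also prove that every dispersing polygon has exactly one measure of maximal entropy.
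\end{abstract}

\maketitle

\section{Introduction}

Pesin theory applies to a map with singularities when typical orbits do not approach the singular set too quickly. The usual hypothesis is that the invariant measure is \emph{adapted}: the logarithm of the distance to the singular set is integrable. Conditions of this kind underlie the work of Katok and Strelcyn \cite{KS86} and of Lima and Matheus \cite{LM18} on billiards, and that of Dobbs \cite{Do14} and Lima \cite{Li20} on interval maps.

The hypothesis can fail. Olivares-Vinales \cite{OV21} found a piecewise analytic interval map with a non-adapted measure whose Lyapunov exponent is undefined. Pedreira and Pinheiro \cite{PP22} found measures with infinite exponent for Lorenz maps. Climenhaga, Demers, Lima and Zhang \cite{CDLZ24} used a grazing periodic orbit to produce non-adapted measures of positive entropy for dispersing billiards. These examples raise the question of whether the measure of maximal entropy, for which much of the theory was developed, can be non-adapted. This happens for certain birational maps \cite[Example 4.6]{DDG11} and Markov interval maps \cite{Kr25}. To our knowledge no billiard example has been given.

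For finite horizon Sinai billiards with disjoint smooth scatterers, Baladi and Demers \cite{BD20} proved that the measure of maximal entropy exists, is unique and is adapted, assuming a condition of sparse recurrence to tangencies. Climenhaga and Day \cite{CD26} proved existence and uniqueness without that condition. Whether adaptedness can be lost when sparse recurrence fails is asked in \cite{CD26} and in \cite[\S 8]{DL26}.

We show that it can be lost for dispersing billiards with corner points and no cusps, the class studied in \cite{Ch99,DT14}. In our examples the measure of maximal entropy has infinite Lyapunov exponents, and its typical orbits violate even the subexponential recurrence needed to build Pesin charts. The divergence comes from tangential collisions far from the corners. The role of the corners is to make the topological entropy small, and we do not settle the question for tables without corners. Since \cite{BD20,CD26} do not allow corners, we also prove existence and uniqueness in our setting. The proof is short, and uses neither transfer operators nor uniform counting bounds.

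\subsection{Statement of results}
A \emph{dispersing polygon} is a closed Jordan domain $Q\subset\R^2$ bounded by finitely many compact $C^\infty$ arcs, called \emph{walls}, with the following properties. Each wall has nowhere vanishing curvature, bulges into $Q$, and turns by less than $\pi$. The interior angle at each corner belongs to $(0,\pi)$.

A collision is described by a wall, the angle $\psi$ of the normal at the collision point, and the angle $\vf\in[-\pi/2,\pi/2]$ from the normal to the outgoing velocity. Both angles are measured in the same sense. The collision space $M$ is thus a disjoint union of closed rectangles, one for each wall. We use the norm $|d\psi|+|d\vf|$ and the associated distance.

The \emph{billiard map} $T$ is defined at $x\in\Int M$ if the ray of $x$ first meets $\partial Q$ transversally and not at a corner. The \emph{singular set} $\cS\supset\partial M$ is the set where $T$ or $T^{-1}$ is undefined. Let $M'$ be the set where all iterates of $T$ and $T^{-1}$ are defined. An \emph{invariant measure} is a $T$-invariant Borel probability measure $\mu$ on $M'$. It is \emph{adapted} if $\log\dist(\cdot,\cS)\in L^1(\mu)$.

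A \emph{word} of length $|w|=n$ is a sequence of walls $w=w_0\dots w_n$. Its \emph{cell} $[w]$ is the open set of those $x\in\Int M$ for which $T^jx$ is defined and lies on $w_j$ for $0\le j\le n$. The word is \emph{admissible} if $[w]\ne\emptyset$. We write $a_i^j(x)$ for the word formed by the walls of $T^ix,\dots,T^jx$. The \emph{topological entropy} is
\[
h=h(Q):=\lim_{n\to\infty}\frac1n\log\#\{\text{admissible words of length }n\}.
\]
By submultiplicativity, the limit is also an infimum.

\begin{theo}\label{thm:1}
For every $\gamma\in(0,1)$ there is a dispersing polygon bounded by circular arcs whose unique measure of maximal entropy $\mu$ has the following properties.
\begin{enumerate}
\item For all small $\ve>0$,
\[ \mu\{x:\dist(x,\cS)<\ve\}\ge|\log\ve|^{-\gamma}. \]
In particular, $\mu$ is not adapted.
\item For $\mu$-almost every $x$ and all large $n$,
\[ \min_{0\le i\le n}\dist(T^ix,\cS)\le\exp(-n^{1/\gamma}). \]
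\item For $\mu$-almost every $x$ and all large $n$, both $\|D_xT^n\|$ and $\|(D_xT^n)^{-1}\|$ are at least $\exp(n^{1/\gamma})$. Hence the Lyapunov exponents of $\mu$ are $+\infty$ and $-\infty$.
\item $\mu$ is carried by a set of Hausdorff dimension zero.
\end{enumerate}
\end{theo}

Existence and uniqueness come from the following general result.

\begin{theo}\label{thm:2}
The billiard map of every dispersing polygon has a unique measure of maximal entropy. This measure is ergodic, has entropy $h>0$, and is positive on every nonempty open subset of $M$.
\end{theo}

\subsection{Example}\label{ss:example}
The tables in Theorem \ref{thm:1} are thin channels. Fix an integer $k\ge4$ and a small $t>0$, and put
\[ \ve_0:=t,\qquad \ve_i:=t^{i^2+5}\quad(1\le i\le k+2). \]
Use coordinates $(\xi,\eta)$ in the plane. For $0\le i\le k+2$, take the circle of curvature $2\ve_i$ tangent to the $\xi$-axis at $(i,0)$, above the axis if $i$ is odd and below it if $i$ is even. Near the axis this circle is a graph $\eta=(-1)^{i+1}g_i(\xi)$. As $t\to0$, uniformly on bounded sets,
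\[ g_i(\xi)\sim\ve_i(\xi-i)^2,\qquad g_i'(\xi)\sim2\ve_i(\xi-i). \]
For $0\le i\le k$, let $c_i$ be the unique point of $(i,i+2)$ where $g_i=g_{i+2}$. Then
\begin{equation}\label{eq:corners}
c_i-i\sim2(\ve_{i+2}/\ve_i)^{1/2}\longrightarrow0.
\end{equation}
The \emph{end walls} $E_-$ and $E_+$ are arcs through $(c_0/2,0)$ and $(k+\frac12,0)$. They belong to circles of radius $1/t$ centered on the axis, to the left and to the right respectively. The wall $B_i$ is the part of the $i$-th graph over $[c_{i-2},c_i]$, except that $B_0$ and $B_1$ begin on $E_-$, and $B_{k+1}$ and $B_{k+2}$ end on $E_+$.

These $k+5$ arcs bound a dispersing polygon $Q_{k,t}$; see Figure \ref{fig:1}. The axis carries a periodic trajectory, perpendicular to the end walls and tangent to $B_1,\dots,B_k$ on alternate sides. Theorem \ref{thm:1} holds for $Q_{k,t}$ when $k$ is large and then $t$ is small. For $\gamma=0.9$ one can take $k=40$.

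\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=2.9cm,y=1.2cm]
\draw[dashed] (0.1,0)--(3.5,0);
\draw[thick] (0.1,1.3) parabola bend (1,0) (1.35,0.6) parabola bend (3,0) (3.25,0.25)--(3.5,0.19)--(3.5,-0.12);
\draw[thick] (0.1,1.3)--(0.1,-0.3)--(0.3,-0.9) parabola bend (2,0) (2.3,-0.42) to[bend left=4] (3.5,-0.12);
\node at (-0.03,0.4) {$E_-$}; \node at (3.64,0.03) {$E_+$};
\node at (0.08,-0.75) {$B_0$}; \node at (0.8,0.5) {$B_1$};
\node at (1.5,-0.4) {$B_2$}; \node at (2.4,0.38) {$B_3$};
\node at (2.95,-0.48) {$B_4$}; \node at (3.4,0.48) {$B_5$};
\end{tikzpicture}
\caption{The pattern of walls, drawn with three tangencies and not to scale.}
\label{fig:1}
\end{figure}

\subsection{Strategy and organization}
In \S\ref{sec:prelim} we describe the monotonicity properties of $T$. In \S\ref{sec:words} we introduce \emph{$\delta$-good words}. Roughly, a word is good if its cell is long in the stable direction and the image of its cell is long in the unstable direction. We show that good words can be joined to each other, and that every ergodic measure of positive entropy produces them.

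In \S\ref{sec:mme} we insert a good word at random places in a typical orbit of a measure of maximal entropy. This cannot increase the entropy, so the word must already occur frequently. We obtain Theorem \ref{thm:2} and the following estimates.

\begin{prop}\label{prop:1}
Let $\mu$ be the measure of maximal entropy of a dispersing polygon. There is a set $A$ with $\mu(A)>0$ such that for every $\delta>0$ there is $C>0$ with the following property. For every $\delta$-good word $w$ with $|w|\ge C$ and every $m\ge1$,
\begin{gather}
\mu[w]\ge C^{-1}e^{-h|w|},\label{eq:gibbs}\\
\mu\{x\in A: w\text{ does not occur in }a_0^m(x)\}\le C|w|e^{h|w|}/m.\label{eq:hitting}
\end{gather}
\end{prop}

In \S\ref{sec:entropy} we bound the entropy of the examples. The motivation is that polygonal billiards have zero entropy \cite{Ka87}. Trajectories running along the channel do feel the curvature, but the channel narrows so fast that they have few itineraries.

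\begin{prop}\label{prop:2}
If $z\in(0,1)$ and $2kz^{k-2}\bigl(\frac{1+z}{1-z}\bigr)^3<1$, then
\[ \limsup_{t\to0}h(Q_{k,t})\le\log(1/z). \]
\end{prop}

In \S\ref{sec:grazing} we study trajectories near the axis. As in \cite{CDLZ24}, repeated square roots make them approach and leave the periodic trajectory at a doubly exponential rate.

\begin{prop}\label{prop:3}
Fix a table $Q_{k,t}$. There are $\delta,c>0$ and, for each large $j$, a $\delta$-good word $v_j$ and an integer $0<m_j<|v_j|$ with the following properties. First,
\[ 2j\le|v_j|\le\frac{2k}{k-1}\,j+3. \]
Second, for every $x\in[v_j]$ the collision $T^{m_j}x$ satisfies $\pi/2-|\vf|\le\exp(-c2^j)$, and the two flights adjacent to it have length at least $1/2$.
\end{prop}

We combine the three propositions in \S\ref{sec:end}.

\section{Preliminaries}\label{sec:prelim}

Until the end of \S\ref{sec:mme}, $Q$ is an arbitrary dispersing polygon. The letters $C$ and $c$ denote positive constants that may change from line to line.

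\subsection{Monotonicity}
Let $\tau$ be the length of the flight from $x=(\psi,\vf)$ to $Tx=(\psi_1,\vf_1)$, and let $\kappa,\kappa_1>0$ be the curvatures at its ends. In our coordinates, the formula for $DT$ in \cite[\S2.11]{CM06} reads
\begin{equation}\label{eq:DT}
-d\psi_1=\frac{\kappa_1}{\cos\vf_1}\Bigl(\tau(d\psi+d\vf)+\frac{\cos\vf}{\kappa}\,d\psi\Bigr),\qquad
-d\vf_1=-d\psi_1+d\psi+d\vf.
\end{equation}
Call a vector \emph{increasing} if $d\psi\,d\vf\ge0$ and \emph{decreasing} if $d\psi\,d\vf\le0$. A pair of points in the same rectangle is increasing if their difference is, and an arc is increasing if all its pairs are. Decreasing pairs and arcs are defined in the same way. The length of such an arc equals the distance between its endpoints. The involution $\iota(\psi,\vf)=(\psi,-\vf)$ conjugates $T$ to $T^{-1}$ and exchanges the two notions. Thus each statement below has a time-reversed version.

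By \eqref{eq:DT}, the entries of $-DT$ are positive, and every increasing vector $v$ satisfies
\begin{equation}\label{eq:step}
\|DT\,v\|\ge\Bigl(1+\frac{2\kappa_1\tau}{\cos\vf_1}\Bigr)\|v\|.
\end{equation}
We use two standard facts; see \cite[Chapters 2 and 4]{CM06} and \cite{DT14}.
\begin{itemize}
\item[(F1)] There are $N_0$ and $\tau_0>0$ such that among any $N_0$ consecutive flights, one has length at least $\tau_0$.
\item[(F2)] The points of $\Int M$ where $T$ is undefined lie on finitely many strictly decreasing curves. These consist of rays aimed at a corner or tangent to a wall.
\end{itemize}
By (F1) and \eqref{eq:step}, there are $C_*\ge1$ and $\Lambda>1$ such that, for increasing $v$,
\begin{equation}\label{eq:expansion}
\|DT^nv\|\ge C_*^{-1}\Lambda^n\|v\|.
\end{equation}
Let $\cS^+$ be the set of points of $\Int M$ where some positive iterate is undefined. By (F2), it lies on countably many strictly decreasing curves. Put $\cS^-:=\iota\cS^+$. Then $\cS^+\cap\cS^-$ is countable.

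Let $R(x,y)$ be the closed rectangle with sides parallel to the axes and opposite vertices $x$ and $y$.

\begin{lemm}\label{lem:order}
If $x,y\in[w]$ form an increasing pair and $n=|w|$, then
\[ R(x,y)\subset[w],\qquad T^nR(x,y)\subset R(T^nx,T^ny),\qquad \dist(x,y)\le C\Lambda^{-n}. \]
\end{lemm}

\begin{proof}
Suppose first that $n=1$ and $x\ne y$. The rays of two distinct points forming an increasing pair diverge: they can meet only at their origins. So the flights of $x$ and $y$, together with the subarcs of $w_0$ and $w_1$ between their ends, form a simple closed curve. Since $Q$ is a Jordan domain, this curve bounds an open region $\Omega\subset\Int Q$.

The ray of any other point of $R(x,y)$ starts into $\Omega$, and afterwards meets neither the two flights nor $w_0$. Hence it first meets $\partial\Omega$ on $w_1$. If it were tangent there, it would continue in $\Omega$ and never meet $\partial\Omega$ again, which is absurd. Thus $R(x,y)\subset[w]$. The second inclusion holds, and $Tx,Ty$ form an increasing pair, because $-DT$ has positive entries.

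The two inclusions follow for all $n$ by induction. For the distance bound, apply \eqref{eq:expansion} along the segment from $x$ to $y$.
\end{proof}

Every pair in a rectangle is increasing or decreasing. So the lemma and its reversal give
\begin{equation}\label{eq:diam}
\diam T^m[w]\le C\Lambda^{-\min\{m,|w|-m\}}\qquad(0\le m\le|w|).
\end{equation}
In particular, a point of $M'$ is determined by its itinerary.

For $\delta\in(0,1)$, let $\cU_\delta$ be the family of graphs over closed $\psi$-intervals of length $\delta$ that stay at distance at least $\delta$ from $\partial M$ and whose chords have slopes in $[1,1/\delta]$. Put $\cV_\delta:=\iota\,\cU_\delta$. Both families are compact in the Hausdorff metric.

\begin{lemm}\label{lem:slope}
For every $\delta\in(0,1)$ there is $\delta'\in(0,\delta]$ with the following property. Let $T$ be defined on an increasing arc $W$, and let the endpoints of $TW$ be at distance at least $\delta$ from $\partial M$. Then the chords of $TW$ have slopes in $[1,1/\delta']$. If moreover $TW$ has length at least $\delta$, then it contains an element of $\cU_{\delta'}$.
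\end{lemm}

\begin{proof}
By \eqref{eq:DT}, the image of an increasing vector has slope in $[1,1+1/(\kappa_1\tau)]$. Flights that end away from the corners have length bounded below. Integrate along the segments joining points of $W$, using Lemma \ref{lem:order}.
\end{proof}

\subsection{Stable and unstable sets}
For $x\in M'$ put
\[ W^s(x):=\bigcap_{n\ge0}[a_0^n(x)],\qquad W^u(x):=\iota W^s(\iota x). \]
By \eqref{eq:diam},
\begin{equation}\label{eq:contract}
\diam T^nW^s(x)\le C\Lambda^{-n}.
\end{equation}
By Lemma \ref{lem:order}, distinct points $y,y'\in W^s(x)$ never form an increasing pair, and neither do their iterates. By the reversed lemma, the compact connected sets $T^{-n}R(T^ny,T^ny')$ are nested, and their intersection lies in $W^s(x)$. Therefore $W^s(x)$ is a point or a strictly decreasing arc. Likewise, $W^u(x)$ is a point or a strictly increasing arc.

For an invariant measure $\mu$, let $\mu_x$ be its conditional measure given the walls visited at times $j\le0$. It is carried by $W^u(x)$. For a Borel set $E$, the number $\mu_{T^nx}(T^nE)$ is the conditional probability of $E$ given the walls visited at times $j\le n$. So the martingale convergence theorem gives
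\begin{equation}\label{eq:density}
\mu_{T^nx}(T^nE)\longrightarrow1\quad\text{for $\mu$-almost every }x\in E.
\end{equation}
The function $I(x):=-\log\mu_x[a_0^1(x)]$ has integral $h_\mu(T)$, and
\begin{equation}\label{eq:info}
-\log\mu_x[a_0^n(x)]=\sum_{j=0}^{n-1}I(T^jx).
\end{equation}
Hence, if $\mu$ is ergodic with positive entropy, almost every $\mu_x$ is non-atomic. The same holds for the conditional measures on stable sets.

Let $\nu$ be the Liouville measure, whose density is proportional to $\kappa^{-1}\cos\vf$. We need the following classical properties \cite{BS73,KS86}. See also \cite{Ch99,DT14}, where exponential mixing of $\nu$ is established for these tables.
\begin{itemize}
\item[(F3)] The measure $\nu$ is invariant and ergodic, and has positive entropy. For $\nu$-almost every $x$, the measure $\nu_x$ is equivalent to arc length on $W^u(x)$.
\end{itemize}
The next lemma is a weak form of Sinai's fundamental theorem.

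\begin{lemm}\label{lem:sinai}
Let $W\in\cU_\delta$. The set of $x\in M'$ such that $W^s(x)$ meets $W$ at a point interior to both arcs has positive $\nu$-measure.
\end{lemm}

\begin{proof}
Let $\Sigma\subset M$ be the closed set where $T^{-1}$ is undefined. By (F2), its $r$-neighborhood has measure at most $Cr$. Suppose that $x\in M'$ satisfies
\begin{equation}\label{eq:avoid}
\dist(T^jx,\Sigma)>C_*\rho\Lambda^{-j}\quad\text{for all }j\ge1.
\end{equation}
Grow a vertical segment from $T^nx$, upwards or downwards, and pull it back by $T^{-n}$. While the pullback has length at most $\rho$, its $j$-th image has length at most $C_*\rho\Lambda^{-j}$, and so stays away from $\Sigma$ for $1\le j\le n$. We can therefore continue until the pullback has length $\rho$. By \eqref{eq:avoid}, every limit of the resulting endpoints as $n\to\infty$ lies in $W^s(x)$. Thus $W^s(x)$ extends a distance $\rho$ on both sides of $x$.

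The set $W\cap\cS^+$ is countable. Choose a compact set $W'\subset W\setminus\cS^+$ that avoids the endpoints of $W$ and whose $\psi$-projection has measure at least $\delta/2$. Let $P_\rho$ be the union of the vertical segments of length $\rho$ centered on $W'$. For small $\rho$ we have $\nu(P_\rho)\ge c\rho$.

The set where \eqref{eq:avoid} fails for some $j>N$ has measure at most $C\rho\Lambda^{-N}$. Fix $N$ so that this is less than $c\rho/2$. By compactness, the conditions with $j\le N$ hold throughout $P_\rho$ when $\rho$ is small. So \eqref{eq:avoid} holds on a subset of $P_\rho$ of positive measure. The stable sets of these points cross $W$, since the slopes of $W$ are at least $1$.
\end{proof}

\section{The set of itineraries}\label{sec:words}

\subsection{Singular sequences}
Let $X$ be the subshift of two-sided sequences all of whose finite subwords are admissible. It has entropy $h$ and contains the itineraries of the points of $M'$. So every invariant measure has entropy at most $h$, and $h>0$ by (F3). We first show that the other sequences of $X$ carry no entropy. The use of quadrants is close to that in \cite{DT14}.

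\begin{lemm}\label{lem:singular}
Every ergodic measure of positive entropy on $X$ is carried by the itineraries of points of $M'$.
\end{lemm}

\begin{proof}
For $\omega\in X$, the nested sets $T^n[\omega_{j-n}\dots\omega_{j+n}]$ converge to a point $p_j\in M$ as $n\to\infty$, by \eqref{eq:diam}. If $T$ is defined at $p_j$, then $Tp_j=p_{j+1}$, and similarly for $T^{-1}$. If $p_0\in M'$, then $\omega$ is its itinerary.

Consider an ergodic measure not carried by itineraries. If all forward iterates of $p_j$ are defined, the same is true of $p_{j+1}$. By ergodicity, this property holds almost surely for all $j$ or almost surely for no $j$. The first alternative gives $p_0\in M'$, so the second holds. The same applies to backward iterates. Hence, almost surely, each $p_j$ lies in $\partial M$ or in the countable set $\cS^+\cap\cS^-$.

If all $p_j$ lie in $\partial M$, then by (F1) some $p_j$ is joined to $p_{j+1}$ by a segment of positive length, each end of which is a corner or a point of tangency. There are finitely many such segments. In either case some $p_j$ lies in a fixed countable set. By invariance, there is $p\in M$ such that $p_0=p$ with positive probability.

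For each $\omega$ with $p_0=p$, choose $x_n\in T^n[\omega_{-n}\dots\omega_n]$ with both coordinates different from those of $p$. One of the four open quadrants at $p$ contains infinitely many $x_n$; assign it to $\omega$. Suppose that $\omega$ and $\omega'$ are assigned the same increasing quadrant. Then there are arbitrarily large $n,n',n''$ with $x'_{n'}\in R(x_n,x_{n''})$. By Lemma \ref{lem:order}, $\omega$ and $\omega'$ have the same future. In the same way, sequences assigned the same decreasing quadrant have the same past.

So a single future or a single past has positive probability. The measure is then periodic and has zero entropy.
\end{proof}

\subsection{Good words}

\begin{defi}
A word $w$ is \emph{$\delta$-good} if $[w]$ contains two arcs $V^-,V^+\in\cV_\delta$ over the same $\psi$-interval such that $T^{|w|}V^-$ and $T^{|w|}V^+$ are at distance at least $\delta$ from each other and from $\partial M$.
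\end{defi}

A $\delta$-good word is $\delta'$-good for every $\delta'\le\delta$. The following lemma does not assume adaptedness. The idea of obtaining stable and unstable manifolds from positive entropy alone appears in Buzzi's work on piecewise affine maps \cite{Bu09}.

\begin{lemm}\label{lem:typical}
Let $\mu$ be an ergodic invariant measure with positive entropy. There are $\delta$, $N$ and a set $A$ with $\mu(A)>0$ such that $a_0^n(x)$ is $\delta$-good whenever $n\ge N$ and $x,T^nx\in A$.
\end{lemm}

\begin{proof}
Let $E_\delta$ be the set of $y$ such that $W^s(y)$ contains a graph over $[\psi(y)-\delta,\psi(y)+\delta]$, at distance at least $\delta$ from $\partial M$, with slopes in $[-1/\delta,-1]$. The stable conditional measures are non-atomic, so almost every $y$ is interior to $W^s(y)$. By the reversal of Lemma \ref{lem:slope}, $\mu(E_\delta)\to1$ as $\delta\to0$.

Let $F_\delta$ be the set of $x$ for which there are two sets, each of $\mu_x$-measure at least $\delta$, at distance at least $2\delta$ from each other and from $\partial M$. Again $\mu(F_\delta)\to1$. Fix $\delta$ with $\mu(E_\delta\cap F_\delta)>0$. By \eqref{eq:density}, there are $N$ and a set $A\subset E_\delta\cap F_\delta$ of positive measure such that
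\[ \mu_{T^nx}(T^nE_\delta)>1-\delta\quad\text{for all }x\in A,\ n\ge N. \]

Suppose that $x,T^nx\in A$ with $n\ge N$. We find $y^\pm\in E_\delta$ such that the points $T^ny^\pm$ lie in $W^u(T^nx)$, at distance at least $2\delta$ from each other and from $\partial M$. The points $y^\pm$ form an increasing pair in $[a_0^n(x)]$, so they are within $C\Lambda^{-n}$ of each other. Their stable sets lie in the same cell and satisfy \eqref{eq:contract}. If $N$ is large, these stable sets contain the required arcs $V^\pm$.
\end{proof}

\begin{lemm}\label{lem:connect}
For every $\delta$ there are $N$ and $\rho>0$ with the following property. Given $W\in\cU_\delta$ and $V\in\cV_\delta$, there are a word $u$ with $|u|\le N$ and a subarc $W_0\subset W\cap[u]$ such that $T^{|u|}W_0$ meets every $V'\in\cV_\delta$ within Hausdorff distance $\rho$ of $V$.
\end{lemm}

\begin{proof}
Fix $W$ and $V$. Let $H^+$ and $H^-$ be the open sets of points strictly above and strictly below $V$, over the interior of its $\psi$-interval. By the reversal of Lemma \ref{lem:sinai} and by (F3), both $\nu_x(H^+)$ and $\nu_x(H^-)$ are positive for a set of $x$ of positive measure. So there are compact sets $K^\pm\subset H^\pm$ and $\beta>0$ such that
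\[ F:=\{x:\nu_x(K^+)>\beta\text{ and }\nu_x(K^-)>\beta\} \]
has positive measure.

Let $E$ be the set in Lemma \ref{lem:sinai}. By ergodicity and \eqref{eq:density}, there are $x\in E$ and arbitrarily large $n$ with $T^nx\in F$ and $\nu_{T^nx}(T^nE)>1-\beta$. Put $u:=a_0^n(x)$. There are then $x^\pm\in E\cap[u]$ with $T^nx^\pm\in K^\pm$. Let $y^\pm\in W\cap W^s(x^\pm)$. If $n$ is large, \eqref{eq:contract} gives
\begin{equation}\label{eq:sides}
y^\pm\in W\cap[u],\qquad T^ny^\pm\in H^\pm.
\end{equation}
By Lemma \ref{lem:order}, the subarc of $W$ between $y^-$ and $y^+$ lies in $[u]$. Its image is an increasing arc from $H^-$ to $H^+$, so it meets $V$.

For fixed $u$, condition \eqref{eq:sides} persists under small changes of $W$ and $V$. The compactness of $\cU_\delta\times\cV_\delta$ now provides $N$ and $\rho$.
\end{proof}

When we concatenate words, the last letter of each is identified with the first letter of the next, so that lengths add.

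\begin{lemm}\label{lem:glue}
For every $\delta$ there is $N$ with the following property. If $w^1,\dots,w^r$ are $\delta$-good words of length at least $N$, then there are words $u^i$ of length at most $N$ such that $w^1u^1w^2\cdots u^{r-1}w^r$ is admissible.
\end{lemm}

\begin{proof}
Take $\delta'$ from Lemma \ref{lem:slope} and apply Lemma \ref{lem:connect} with $\delta'$. Let $w$ be $\delta$-good, and restrict its arcs $V^\pm$ to a common interval of length $\delta'$. Lemma \ref{lem:order}, applied to vertical pairs, shows that they are within $\rho$ of each other if $|w|$ is large. Every increasing arc joining them lies in $[w]$, and its image under $T^{|w|}$ contains an element of $\cU_{\delta'}$.

Start with a vertical segment joining the two arcs of $w^1$. Its image contains some $W\in\cU_{\delta'}$. By Lemma \ref{lem:connect}, a subarc of $W$ follows a word $u^1$ of bounded length and is mapped to an increasing arc joining the two arcs of $w^2$. Continue inductively.
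\end{proof}

\section{The measure of maximal entropy}\label{sec:mme}

A subshift always has an ergodic measure of maximal entropy. By Lemma \ref{lem:singular}, $T$ therefore has an ergodic invariant measure of entropy $h$. The next lemma applies to any such measure. It is related to the inequalities that Garc\'ia-Ramos and Pavlov \cite{GP19} obtain by replacing words.

\begin{lemm}\label{lem:insert}
Let $\mu$ be ergodic with entropy $h$, and let $A$ be given by Lemma \ref{lem:typical}. For every $\delta$ there are $N$ and $c>0$ with the following property. Let $w$ be $\delta$-good with $|w|\ge N$, and let $\cP$ be a set of words of a common length $m\ge0$. Put
\begin{align*}
B&:=\{x\in A:a_0^m(x)\in\cP\},\\
G&:=\{x\in[w]\cap M':a_{|w|+i}^{|w|+i+m}(x)\in\cP\text{ for some }0\le i\le N\}.
\end{align*}
Then $\mu(G)\ge ce^{-h|w|}\mu(B)$.
\end{lemm}

\begin{proof}
Decrease $\delta$ and choose $N$ so that Lemmas \ref{lem:typical} and \ref{lem:glue} both apply. We may assume that $\mu(B)>0$. Put $\ell:=|w|+2N$. We take a large integer $n$ and a small $p>0$, and will let first $n\to\infty$ and then $p\to0$. We write $H$ for Shannon entropy.

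Choose $x$ at random according to $\mu$. Form a set $J_0$ by selecting each time $j\in[0,n)$ with $T^jx\in B$ independently with probability $p$. Let $J$ consist of the elements of $J_0$ that have no other element of $J_0$ within distance $m+N$. A given time belongs to $J_0\setminus J$ with probability at most $2(m+N)p^2$. So $H(J_0\setminus J)\le n\,o(p)$, with $o(p)$ independent of $n$. Also,
\[ H(a_0^n(x))\ge nh,\qquad H(J_0\mid x)\ge n\mu(B)\,p\log(1/p). \]
It follows that
\begin{equation}\label{eq:lower}
H(a_0^n(x),J)\ge nh+n\mu(B)\,p\log(1/p)-n\,o(p).
\end{equation}

Write $J=\{j_0<\dots<j_r\}$. By Lemmas \ref{lem:typical} and \ref{lem:glue}, the words
\[ w,\ a_{j_0}^{j_1}(x),\ w,\ a_{j_1}^{j_2}(x),\ \dots,\ w,\ a_{j_{r-1}}^{j_r}(x) \]
can be joined into an admissible word $Y$. We fix one way of doing so for each such list. If $\#J\le1$, put $r=0$ and let $Y$ be empty. We have $\E r\le n\mu(B)p$ and $|Y|\le n+\ell r$. By the definition of $h$,
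\[ H(Y)\le h(n+\ell\,\E r)+o(n). \]

Call a position in $Y$ a \emph{candidate} if a copy of $w$ starts there and is followed, after a gap of at most $N$, by a word of $\cP$. Let $q$ be the number of candidates. Each of the $r$ inserted copies of $w$ starts at a candidate. If a candidate and the next $|w|+N+m$ letters lie within one piece $a_{j_i}^{j_{i+1}}(x)$, then the candidate comes from a visit of the orbit of $x$ to $G$. Hence
\[ \E q\le n\mu(G)+b\,\E r, \]
where $b$ depends only on $\ell$ and $m$.

The pair $(a_0^n(x),J)$ can be recovered from the following data:
\begin{itemize}
\item the word $Y$ and the number $\#J$;
\item the $r$ candidates at which $w$ was inserted;
\item the lengths of the at most $2r$ connecting words;
\item the two discarded pieces $a_0^{j_0}(x)$ and $a_{j_r}^n(x)$, or all of $a_0^n(x)$ if $J=\emptyset$.
\end{itemize}
By ergodicity, the discarded pieces have expected length $o(n)$, and hence entropy $o(n)$. For every $\lambda>0$ we have $\binom qr\le q^r/r!\le\lambda^{-r}e^{\lambda q}$. Therefore
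\begin{equation}\label{eq:upper}
H(a_0^n(x),J)\le nh+\bigl(h\ell+2\log(N+1)-\log\lambda\bigr)\E r+\lambda\,\E q+o(n).
\end{equation}

Take $\lambda:=p(N+1)^2e^{h\ell+1}$. The coefficient of $\E r$ becomes $\log(1/p)-1>0$. Comparing \eqref{eq:lower} with \eqref{eq:upper} and letting $n\to\infty$, we get
\[ \mu(B)\,p\le\lambda\bigl(\mu(G)+bp\bigr)+o(p). \]
Divide by $p$ and let $p\to0$. This gives $\mu(B)\le(N+1)^2e^{h\ell+1}\mu(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2} and Proposition \ref{prop:1}]
Let $\mu$ be ergodic with entropy $h$. Lemma \ref{lem:insert}, with $m=0$ and $\cP$ the set of all letters, gives \eqref{eq:gibbs}.

Next let $\cP$ be the set of words of length $m$ in which $w$ does not occur. If $x\in G$, then $T^ix\notin[w]$ for $|w|+N\le i\le m$. So any $m$ consecutive times contain at most $|w|+N$ visits to $G$, and $\mu(G)\le(|w|+N)/m$. Lemma \ref{lem:insert} now gives \eqref{eq:hitting}.

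For uniqueness, by the ergodic decomposition it suffices to exclude an ergodic measure $\mu'\ne\mu$ of entropy $h$. By the ergodic theorem, for $\mu'$-almost every $x$ the laws of the future itinerary under $\mu$ and under $\mu'_x$ are mutually singular. Differentiation of measures along cylinders gives
\begin{equation}\label{eq:ratio}
\frac{\mu[a_0^n(x)]}{\mu'_x[a_0^n(x)]}\longrightarrow0\quad\text{for $\mu'$-almost every }x.
\end{equation}
Let $A'$ be the set given by Lemma \ref{lem:typical} for $\mu'$. Atkinson's theorem \cite{At76} states that, if $f$ is integrable with mean zero, then for almost every $x\in A'$ there are infinitely many $n$ with $T^nx\in A'$ and $|\sum_{j<n}f(T^jx)|<1$. Apply it to $f=I-h$, with $I$ as in \eqref{eq:info} for $\mu'$. At these times the denominator in \eqref{eq:ratio} is at most $e^{1-hn}$. For large $n$ the numerator is at least $C^{-1}e^{-hn}$, by Lemma \ref{lem:typical} and \eqref{eq:gibbs}. This contradicts \eqref{eq:ratio}.

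Finally, let $O\subset M$ be open and nonempty, and apply Lemma \ref{lem:typical} to $\nu$. For $\nu$-almost every $x\in O$ there are arbitrarily large $m$ and $n$ such that $w=a_{-m}^n(x)$ is $\delta$-good. By \eqref{eq:diam} we may assume that $T^m[w]\subset O$. Then $\mu(O)>0$ by \eqref{eq:gibbs}.
\end{proof}

\section{Proof of Proposition \ref{prop:2}}\label{sec:entropy}

Fix $k$ and let $t\to0$. We write $f\asymp g$ when $f/g$ is bounded above and below by positive constants. By \eqref{eq:corners} and the identity $\ve_i\ve_{i+2}=t^2\ve_{i+1}^2$ for $i\ge1$,
\begin{equation}\label{eq:slopes}
g_i'\le Ct\ve_{i+1}\ \text{ on }B_i\quad(1\le i\le k),\qquad g_0'\asymp t^5\ \text{ on }B_0.
\end{equation}
The first bound is one-sided. On $B_{k+1}$ and $B_{k+2}$ the corresponding derivatives are negative. The table lies in a strip $|\eta|\le Ct^6$, and $B_0$ has length $\asymp t^4$.

Let $\cL$ be the set of words that are admissible in $Q_{k,t}$ for arbitrarily small $t$. For each $n$, all admissible words of length $n$ belong to $\cL$ once $t$ is small. Since $h$ is an infimum over $n$, it suffices to prove that
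\begin{equation}\label{eq:series}
\sum_{w\in\cL}z^{|w|}<\infty.
\end{equation}

A \emph{block} is a possibly empty string that uses at most two letters. Consecutive collisions occur on different walls, so blocks alternate. If each letter has weight $z$, the blocks in two given letters have total weight $(1+z)/(1-z)$. In particular, the words made of a bounded number of blocks contribute a finite amount to \eqref{eq:series}.

Call a piece of trajectory \emph{monotone} if its horizontal velocity has constant sign and it hits no end wall, except possibly at its first and last collisions. Cutting at the abscissas $c_0,\dots,c_k$ shows that its word consists of at most $k+4$ blocks.

Fix $w\in\cL$ and put $n=|w|$. Choose trajectories with word $w$, along a sequence $t\to0$, whose initial positions and velocities converge. The constants in the estimates below may depend on this sequence, but the resulting descriptions of $w$ do not. All normals become horizontal or vertical in the limit. So the absolute value of the vertical velocity has the same limit on all $n$ flights.

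\subsection{Trajectories across the channel}
Suppose that this limit is positive. We show that $w$ consists of a number of blocks bounded in terms of $k$.

Each flight has length $O(t^6)$, so all collision points converge to one point $(\xi_*,0)$. If $\xi_*\notin\{0,1,\dots,k,k+\frac12\}$, then $w$ is a block. Otherwise at most three walls occur. For $\xi_*=0$ this is because $E_-$ and $B_2$ are at distance $\asymp t^4$.

Let $u$ be the horizontal velocity, with its sign reversed if $\xi_*=0$. Choose a wall $P$ and a scale $\alpha$ as follows.
\[
\begin{array}{c|c|c|c}
\xi_*&P&\alpha&\text{other possible walls}\\ \hline
0&B_0&ct^5&B_1,\ B_2,\ E_-\\
i\in\{1,\dots,k\}&B_{i+1}&c\ve_{i+1}&B_i,\ B_{i+2}\\
k+\frac12&B_{k+1}&c\ve_{k+1}&B_{k+2},\ E_+
\end{array}
\]
A collision with $B_i$ changes the horizontal velocity by $g_i'$ times a positive factor $\asymp1$. So, if $c$ is small, each collision with $P$ decreases $u$ by at least $\alpha$. By \eqref{eq:slopes}, each other collision increases $u$ by at most $o(\alpha)$. The normals to the relevant end wall are within $o(\alpha)$ of the horizontal. Hence $u\ge-o(\alpha)$ just before a collision with that wall, and $u\le o(\alpha)$ just after it.

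Divide the flights into three consecutive, possibly empty, pieces. The first is the longest initial piece on which $u>\alpha/3$, and the third is the longest final piece on which $u<-\alpha/3$. Both are monotone. On the middle piece $|u|\le\alpha/3+o(\alpha)$. So no collision with $P$ occurs between two of its flights, and these collisions form a block. This gives the required bound.

\subsection{Trajectories along the channel}
Suppose now that the vertical velocity tends to zero. Then the horizontal velocity changes sign exactly at the end walls. The trajectory consists of an initial monotone piece, a sequence of \emph{crossings} from one end wall to the other, and a final monotone piece. To prove \eqref{eq:series}, it remains to show that the words of crossings in a given direction have total weight less than $1$. By time reversal we may consider a crossing from left to right.

\smallskip
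\noindent\emph{Step 1. A collision with $B_i$, $1\le i\le k$, at an abscissa $\xi>c_0$ satisfies $\xi=i+o(1)$.}

For $\xi\ge i$ this follows from \eqref{eq:corners}, so let $\xi<i$. Denote by $\theta\ge0$ the angle between a flight and the axis. At a collision with $B_j$, put $\beta=\arctan|g_j'|$. The reflection law gives
\[
\theta_{\rm out}\ge\max\{\theta_{\rm in},\beta\}\ \text{ if }g_j'\le0,\qquad
\theta_{\rm out}\ge\theta_{\rm in}-2\beta\ \text{ if }g_j'>0.
\]
Just after our collision, $\theta\ge c\ve_i(i-\xi)$. A later collision of this crossing with $g_j'>0$ has $c_j>\xi$, so $j\ge\max\{1,i-1\}$. By \eqref{eq:slopes}, it reduces $\theta$ by at most $Ct\ve_i$.

Over $[k+\frac14,k+\frac12]$ the channel has width $O(\ve_{k+1})$, and some flight covers a part of this interval of length at least $1/(4n)$. That flight has $\theta=O(\ve_{k+1})$. Thus
\[ \ve_i(i-\xi)=O(t\ve_i+\ve_{k+1})=o(\ve_i), \]
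as claimed.

It follows that the collisions with $c_0<\xi<c_{k-1}$ occur on walls whose indices form a strictly increasing sequence in $\{1,\dots,k-1\}$.

\smallskip
\noindent\emph{Step 2. The indices missing from this sequence form an interval with at most two elements.}

Suppose that $B_i$, $i\le k-2$, is hit at $c_0<\xi\le i$. By Step 1, the next flight passes the abscissa $i$. It avoids $B_i$, so it meets the axis at or before $(i,0)$ and then moves to the side of $B_{i+1}$. It must therefore end before the abscissa $i+1$, and by Step 1 it ends on $B_{i+1}$. By induction, all of $B_i,\dots,B_{k-1}$ are hit. Symmetrically, if $B_i$ is hit at $\xi\ge i$, then all of $B_1,\dots,B_i$ are hit.

So the missing indices form an interval, and a single flight passes all the corresponding abscissas. At these abscissas the sign of $\eta$ alternates. Since $\eta$ is an affine function of $\xi$ along a flight, there are at most two of them.

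\smallskip
There are thus at most $2k$ increasing sequences, each with at least $k-3$ letters. The remaining collisions with the walls $B_i$ form three blocks, over $\xi\le c_0$, over $c_{k-1}\le\xi\le c_k$, and over $\xi>c_k$. Counting also the final collision, we find that the total weight of the crossings is at most
\[ 2kz^{k-2}\Bigl(\frac{1+z}{1-z}\Bigr)^3<1. \]
This proves \eqref{eq:series} and the proposition. \qed

\section{Proof of Proposition \ref{prop:3}}\label{sec:grazing}

In this section $k$ and $t$ are fixed, and constants may depend on both. Consider a collision on $B_i$, $1\le i\le k$, with nearly horizontal outgoing velocity. Call it \emph{early} if the particle has not yet passed the abscissa $i$ in its direction of motion. Put $s:=|\xi-i|$, and let $\theta$ be the angle between the outgoing flight and the axis.

At an early collision the wall slopes towards the axis, at an angle $\beta\asymp s$, and
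\begin{equation}\label{eq:early}
\theta=\beta+(\pi/2-|\vf|).
\end{equation}
A \emph{step} is the passage from a collision with one of the walls $B_i$ to the next such collision.

\begin{lemm}\label{lem:sqrt}
There are $C_0\ge1$ and $\theta_0>0$, with $C_0^2\theta_0\le1/e$, such that the following holds. One step from an early collision with $\theta\le\theta_0$ leads to another early collision, at which $s'$, $\theta'$ and $\pi/2-|\vf'|$ all lie in $[C_0^{-1}\sqrt\theta,\,C_0\sqrt\theta]$. Successive steps follow the cyclic word
\[ B_2B_3\cdots B_k\,E_+\,B_{k-1}\cdots B_2B_1\,E_-. \]
\end{lemm}

\begin{proof}
By \eqref{eq:early}, $s=O(\theta)$. The outgoing flight meets the axis within $O(\theta)$ of $(i,0)$ and continues on the side opposite to $B_i$. For small $\theta$ it can meet $\partial Q$ only near a tangency point or on an end wall.

Suppose that there is a further tangency point in the direction of motion. Its wall is on the side into which the particle is moving, and the line of flight passes that point at distance $\asymp\theta$. So the wall is hit early, with $(s')^2\asymp\theta$. There $\beta'\asymp\sqrt\theta$, and
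\[ \pi/2-|\vf'|=\theta+\beta',\qquad\theta'=\theta+2\beta'. \]

Otherwise the particle hits an end wall, at distance $\asymp\theta$ from the axis. This wall is dispersing and perpendicular to the axis. So the reflected flight keeps moving away from the axis, at an angle $\asymp\theta$. It passes $(i,0)$ on the side opposite to $B_i$, and hits the following wall as in the first case.

Decreasing $\theta_0$ ensures that $C_0^2\theta_0\le1/e$.
\end{proof}

By iteration, as long as the preceding angles are at most $\theta_0$, the values of $s$, $\theta$ and $\pi/2-|\vf|$ after $l\ge1$ steps lie in
\begin{equation}\label{eq:iterate}
\bigl[C_0^{-2}\theta^{2^{-l}},\ C_0^2\theta^{2^{-l}}\bigr],
\end{equation}
where $\theta$ is the initial angle.

\begin{proof}[Proof of Proposition \ref{prop:3}]
Let $\rho>0$ be small and put $I_j:=[\rho^{2^{j+1}},\rho^{2^j}]$. For $a,b\in I_j$, consider the flight from the point of $B_1$ with abscissa $1+a$ to the point of $B_2$ with abscissa $2-b$. It crosses the axis at an angle $\asymp a^2+b^2$ and is transversal to both walls. Its final collision is early, and $\theta\asymp b$ there because $a^2\le b$. Likewise, the time reversal of its initial collision is early, with $\theta\asymp a$.

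Continue this flight for $j$ steps forwards and $j$ steps backwards. By \eqref{eq:iterate} there is $C_1$, independent of $\rho$ and $j$, such that all angles with the axis are at most $C_1\rho$. Moreover, $s$ and $\pi/2-|\vf|$ are within a factor $C_1$ of $b^{2^{-j}}$ at the last collision, and of $a^{2^{-j}}$ at the first. We fix $\rho$ so small that
\[ C_1\rho<\theta_0/2,\qquad C_1\rho^2<\rho/C_1, \]
and that these collisions stay away from the corners.

By Lemma \ref{lem:sqrt}, all these trajectories have the same word $v_j$. It contains $2j+1$ steps, and in each time direction one step in every $k-1$ includes an end wall. This gives the bounds on $|v_j|$. Let $m_j$ be the time of the collision on $B_2$ that ends the central flight.

We check that $v_j$ is good. Fix $b$ at either endpoint of $I_j$ and let $a$ vary. At time $m_j$ we obtain a vertical segment in $M$, so at time $0$ we obtain a decreasing arc in $[v_j]$. Each of the two arcs covers the positions $C_1\rho^2\le s\le\rho/C_1$, on the same side of the tangency point. At time $|v_j|$, one image lies in $\{s\le C_1\rho^2\}$ and the other in $\{s\ge\rho/C_1\}$. At both times $\pi/2-|\vf|\ge\rho^2/C_1$. The reversal of Lemma \ref{lem:slope} bounds the slopes of the two arcs. So $v_j$ is $\delta$-good for some $\delta$ independent of $j$.

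Now let $x$ be any point of $[v_j]$. By \eqref{eq:diam} there is $j_0$, independent of $j$, with the following property. At all times at least $j_0$ away from both ends of $v_j$, the orbit of $x$ is so close to the trajectories just constructed that its angles with the axis are at most $\theta_0$. For large $j$, the two flights adjacent to time $m_j$ also have length at least $1/2$.

Either $T^{m_j}x$ or its time reversal is early. Let $\theta$ be the corresponding angle. Applying \eqref{eq:iterate} for $j-j_0$ steps in that time direction, we get
\[ C_0^{-2}\theta^{2^{-(j-j_0)}}\le\theta_0. \]
By \eqref{eq:early}, it follows that $\pi/2-|\vf|\le\theta\le\exp(-2^{j-j_0})$ at $T^{m_j}x$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:end}

Choose $z\in(0,1)$ with $4\log(1/z)<\gamma\log2$, and then $k$ so large that Proposition \ref{prop:2} applies. For small $t$, the table $Q_{k,t}$ satisfies
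\[ \gamma_0:=\frac{2k}{k-1}\cdot\frac{h}{\log2}<\gamma. \]
(The values $k=40$ and $z=3/4$ also satisfy the hypothesis of Proposition \ref{prop:2}. They give $\gamma_0<0.86$ for small $t$, as claimed in \S\ref{ss:example}.) Let $\mu$ be given by Theorem \ref{thm:2}. The words of Proposition \ref{prop:3} satisfy
\begin{equation}\label{eq:cost}
e^{h|v_j|}\le C2^{\gamma_0j}.
\end{equation}

We first prove (1). Given a small $\ve$, let $j$ be the least integer with $\exp(-c2^j)<\ve$, where $c$ is as in Proposition \ref{prop:3}. Then $T^{m_j}[v_j]$ lies within $\ve$ of $\partial M\subset\cS$. By \eqref{eq:gibbs} and \eqref{eq:cost}, its measure is at least $C^{-1}|\log\ve|^{-\gamma_0}$. This exceeds $|\log\ve|^{-\gamma}$ for small $\ve$. Since $\gamma<1$, the function $\log\dist(\cdot,\cS)$ is not integrable.

Next fix $\gamma_1\in(\gamma_0,\gamma)$, and apply \eqref{eq:hitting} with $w=v_j$ and $m=\lceil2^{\gamma_1j}\rceil$. By \eqref{eq:cost}, the resulting bounds are summable in $j$. So for almost every $x\in A$ and all large $j$, the word $v_j$ occurs in $a_0^m(x)$. Almost every orbit enters $A$. Hence, for almost every $x$ and all large $n$, the word $a_0^n(x)$ contains some $v_j$ with $2^j\ge cn^{1/\gamma_1}$. Together with Proposition \ref{prop:3}, this proves (2).

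For such $x$ and $n$, every factor in \eqref{eq:step} is at least $1$, and the factor at the distinguished collision of $v_j$ is at least $c\exp(cn^{1/\gamma_1})$. Therefore, for large $n$,
\begin{equation}\label{eq:final}
\|D_yT^nv\|\ge\exp(n^{1/\gamma})\|v\|\quad\text{for all }y\in[a_0^n(x)]\text{ and all increasing }v.
\end{equation}
The reversal of \eqref{eq:step} gives the same bound for $(D_yT^n)^{-1}$ on decreasing vectors. This proves (3).

Finally, $\iota_*\mu$ is invariant and has entropy $h$, so $\iota_*\mu=\mu$. Thus, for almost every $x$, \eqref{eq:final} holds for both $x$ and $\iota x$. Treating increasing and decreasing pairs as in the proof of \eqref{eq:diam}, we obtain
\[ \diam T^n[a_{-n}^n(x)]\le C\exp(-n^{1/\gamma})\quad\text{for all large }n. \]
There are only exponentially many words of length $2n$, and $1/\gamma>1$. So for each $n_0$, the set where this bound holds for all $n\ge n_0$ has Hausdorff dimension zero. The union of these sets has full measure, which proves (4). \qed

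\end{document}
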